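\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\zk}{\mathcal Z_K}
\newcommand{\wk}{\mathcal W_K}

\begin{document}

\title[Local homology and duality for moment-angle complexes]
{Local homology, duality for moment-angle complexes, and
Dehn--Sommerville equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a triangulated closed manifold with $m$ vertices, and let
$\wk\subset\zk\subset(D^2)^m$ be its moment-angle complexes. Buchstaber and
Panov obtained a bigraded duality between the homology of $\wk$ and the
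cohomology of the pair $(\zk,T^m)$, and derived from it the generalized
Dehn--Sommerville equations for $K$. We deduce both statements directly from
the fact that a manifold has the local homology of Euclidean space. The
duality is induced by an explicit map of cellular complexes, and its proof
uses no auxiliary manifold and no duality theorem. The equations follow from
the classical double count, which turns out to be a count of the cells
of~$\wk$.
\end{abstract}

\maketitle

\section{Introduction}

The face numbers of a simplicial polytope satisfy linear relations found by
Dehn and Sommerville, which are best stated in terms of the $h$-vector. Let
$K$ be a finite $(n-1)$-dimensional simplicial complex on the vertex set
$[m]=\{1,\ldots,m\}$. We count $\varnothing$ among its simplices, and write
$|\sigma|$ for the number of vertices of a simplex $\sigma$. The
\emph{$h$-vector} of $K$ is given by
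\begin{equation}\label{hvec}
  \sum_{i=0}^n h_{n-i}t^i=\sum_{\sigma\in K}(t-1)^{n-|\sigma|}.
\end{equation}
For the boundary of a simplicial polytope the relations read $h_{n-i}=h_i$.

Call $K$ a \emph{simplicial manifold} if the polyhedron $|K|$ is a closed
topological $(n-1)$-manifold. It need not be connected or orientable, and the
triangulation need not be PL. Klee~\cite{Kl} extended the relations to such
complexes. In terms of the $h$-vector they become
\begin{equation}\label{DS}
  h_{n-i}-h_i=(-1)^i\bigl(\chi(K)-\chi(S^{n-1})\bigr)\binom ni,
  \quad i=0,\ldots,n.
\end{equation}
Many proofs are known. The shortest ones we have found count pairs of nested
simplices in two ways, using the Euler numbers of links; see~\cite{Mac},
\cite[Theorem~9.1]{MMP} (which follows Hibi), \cite[\S3.8]{BP3},
and~\cite{CM}. Others proceed by induction over the links of
vertices~\cite{Kn}, \cite{SX}.

In~\cite{BP1} Buchstaber and Panov explained~\eqref{DS} by a duality between
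two moment-angle complexes $\wk$ and $\zk$, whose definitions we recall in
Section~3. For orientable $K$ this duality is
\begin{equation}\label{dual}
  H_{-q,2p}(\wk)\cong H^{-(m-n)+q,\,2(m-p)}(\zk,T^m).
\end{equation}
Statements \eqref{dual} and~\eqref{DS} together form the main result
of~\cite{BP1} (Corollary~5.4 and its proof; see also~\cite[\S4.5]{BP2}). The
argument there removes a neighbourhood of the torus $T^m$ from $\zk$,
recognizes the rest as an orientable manifold with boundary $W_K$, and applies
the relative Poincar\'e duality to it. Compatibility with the bigrading is
inferred by analogy with the case of spheres, which rests on the Koszul
complex of the face ring. Finally, \eqref{DS} is extracted by computing three
generating polynomials.

Here we prove \eqref{DS} and~\eqref{dual} from one short lemma on local
homology. The main observation is that the cellular chain complex of $\wk$
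splits into complexes spanned by pairs of nested simplices. These are the
double complexes that Zeeman~\cite{Ze} used to prove Poincar\'e duality (see
also~\cite{McC}), and his filtration argument can be applied to them
directly. So we do not have to know that $W_K$ is a manifold, which is not
evident for a non-PL triangulation. No duality theorem is quoted, and the
bigrading is respected already on the level of chains. The proof also gives
\eqref{dual} over $\Z$, and over $\Z/2$ without orientability.

We state plainly how much is gained. For the duality~\eqref{dual}, and hence
for the result of~\cite{BP1} as a whole, our proof is simpler than the only
earlier one we know, that of~\cite{BP1}, \cite{BP2}. For the
equations~\eqref{DS} \emph{taken alone} we have not found an argument
essentially simpler than the known double count. Section~2 is that count,
written without links and with its topological input proved in full. It is
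independent of the later sections.

\section{Local homology and generalized Dehn--Sommerville equations}

Homology is unreduced and has coefficients in a commutative ring $\kk$ with
unit. A \emph{fundamental cycle} of a simplicial manifold $K$ is a simplicial
$(n-1)$-cycle $[K]$ whose class restricts to a generator of
$H_{n-1}(|K|,|K|\setminus x)$ for every point $x$. Such a cycle exists for
all $\kk$ if $K$ is orientable, and for $\kk=\Z/2$ in any
case~\cite[Theorem~3.26]{Ha}. It will be needed only in Section~4.

For a non-empty simplex $\sigma\in K$, let $K^\sigma$ be the subcomplex of
simplices that do not contain $\sigma$. The relative simplicial chain complex
$C(\sigma)=C_*(K,K^\sigma)$ has the simplices $\tau\supseteq\sigma$ as a
basis. The next lemma is standard (compare~\cite[\S63]{Mu}).

\begin{lemma}\label{local}
Let $K^{n-1}$ be a simplicial manifold and $\varnothing\ne\sigma\in K$. The
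homology of $C(\sigma)$ is $\kk$ in degree $n-1$ and zero in other degrees.
If $[K]$ is a fundamental cycle, its image generates this homology.
\end{lemma}
\begin{proof}
Let $x$ be the barycentre of $\sigma$. Each simplex $\tau\supseteq\sigma$ is
the cone with apex $x$ over the union of its faces lying in $K^\sigma$. Hence
radial projection from $x$ is a deformation retraction of $|K|\setminus x$
onto $|K^\sigma|$. Together with excision this gives
$$
  H_*(K,K^\sigma)\cong H_*(|K|,|K|\setminus x)\cong
  H_*(\R^{n-1},\R^{n-1}\setminus0).
$$
The first isomorphism is induced by inclusion, so the last assertion holds by
the definition of $[K]$.
\end{proof}

\begin{theorem}\label{dsthm}
Equations~\eqref{DS} hold for every simplicial manifold $K^{n-1}$.
\end{theorem}
\begin{proof}
Reverse the polynomial~\eqref{hvec} and expand
$t^{|\tau|}=\sum_{\sigma\subseteq\tau}(t-1)^{|\tau|-|\sigma|}$:
\begin{equation}\label{count}
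  \sum_{i=0}^n h_it^i=\sum_{\tau\in K}t^{|\tau|}(1-t)^{n-|\tau|}
  =\sum_{\sigma\in K}(t-1)^{n-|\sigma|}
   \sum_{\tau\supseteq\sigma}(-1)^{n-|\tau|}.
\end{equation}
For $\sigma\ne\varnothing$ the inner sum is $(-1)^{n-1}$ times the Euler
number of $C(\sigma)$, so it equals $1$ by Lemma~\ref{local} with $\kk=\Q$.
For $\sigma=\varnothing$ it equals $(-1)^n(1-\chi(K))$. Subtracting
\eqref{count} from~\eqref{hvec}, we get
$$
  \sum_{i=0}^n(h_{n-i}-h_i)t^i=\bigl(\chi(K)-1+(-1)^n\bigr)(1-t)^n.
$$
Since $\chi(S^{n-1})=1-(-1)^n$, this is~\eqref{DS}.
\end{proof}

\begin{corollary}
One has $h_{n-i}-h_i=(-1)^i(h_n-1)\binom ni$. These numbers depend only on
$n$ and $\chi(K)$, and they vanish if $n-1$ is odd.
\end{corollary}
\begin{proof}
Since $h_0=1$, the case $i=0$ of~\eqref{DS} gives
$\chi(K)-\chi(S^{n-1})=h_n-1$. For even $n$ the case $i=n$ then gives
$1-h_n=h_n-1$.
\end{proof}

\section{Cellular chains of $\zk$ and $\wk$}

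In this section $K$ is any simplicial complex on $[m]$. Let $D^2\subset\C$ be
the unit disk. The moment-angle complexes of~\cite{BP1} are the spaces
$$
  \zk=\bigl\{z\in(D^2)^m:\{i:|z_i|<1\}\in K\bigr\},\qquad
  \wk=\{z\in\zk:z_1\cdots z_m=0\}.
$$
The first of them contains the torus $T^m=\{|z_1|=\cdots=|z_m|=1\}$.

Divide $D^2$ into five cells: the points $\mathbf0$ and $\mathbf1$, the open
segment $I$ joining them, the boundary circle with $\mathbf1$ removed, denoted
$T$, and the remaining open $2$-cell $D$. Merging $\mathbf0$, $I$, $D$ into
one $2$-cell $D'$ gives a coarser decomposition. In polar coordinates
$(r,\varphi)$, orient $I$ by $r$, $T$ by $\varphi$, and $D$, $D'$ by
$(r,\varphi)$. The only non-zero boundaries are
$$
  \partial I=\mathbf1-\mathbf0,\qquad \partial D=\partial D'=T.
$$
Product cells in $(D^2)^m$ are words of length $m$. As in~\cite{BP1}, we use
the letters $\mathbf0,\mathbf1,I,T,D$ for $\wk$, and the letters
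$\mathbf1,T,D'$ for $(\zk,T^m)$. The \emph{second degree} of a word is twice
the number of its letters $T$, $D$, $D'$. The \emph{first degree} is the
dimension minus the second degree. The boundary preserves the second degree,
and this defines the bigraded groups in~\eqref{dual}.

A product cell is oriented by an ordering of its free polar coordinates, and
the Leibniz rule takes the following form.
\begin{itemize}
\item[$(*)$] If the $j$th coordinate is a radius, then the face where it
equals $1$ enters the boundary with sign $(-1)^{j-1}$. If this radius belongs
to a letter $I$, then the face where it equals $0$ enters with sign $(-1)^j$.
Faces are oriented by the remaining coordinates, and there are no other terms.
\end{itemize}
We always list the angles last, in the order of increasing index.

For $R\subseteq[m]$ let $K_R=\{\sigma\in K:\sigma\subseteq R\}$. The
following lemma is the familiar cellular form of Hochster's
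decomposition~\cite{Ho}, \cite{BP3}.

\begin{lemma}\label{zcells}
There is an isomorphism of complexes
$C_*(\zk,T^m)\cong\bigoplus_{R\subseteq[m]}C_*(K_R)$. A non-empty simplex
$\sigma\in K_R$ corresponds to a cell of dimension $|R|+|\sigma|$ and second
degree $2|R|$.
\end{lemma}
\begin{proof}
Given a word, let $\sigma$ be the set of positions of $D'$, and $R$ the set
of positions of $D'$ and $T$. The word is a cell of $\zk$ outside $T^m$
exactly when $\varnothing\ne\sigma\in K_R$. For $\sigma=[v_1,\ldots,v_k]$,
order the radii as $r_{v_1},\ldots,r_{v_k}$. Then $(*)$ is the simplicial
boundary formula.
\end{proof}

Now we turn to $\wk$. A word in five letters is determined by three sets
$R$, $\sigma$, $\tau$ with $\sigma\subseteq R\cap\tau$, its $i$th letter being
read from the table
$$
  \begin{array}{c|ccc}
              & i\in\sigma & i\in\tau\setminus\sigma & i\notin\tau\\ \hline
    i\in R    & \mathbf0   & I                       & \mathbf1\\
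    i\notin R &            & D                       & T
  \end{array}
$$
The word is a cell of $\wk$ exactly when $\tau\in K$ and
$\sigma\ne\varnothing$. Its dimension is $m-|R|+|\tau|-|\sigma|$, and its
second degree is $2(m-|R|)$. Let $E_R$ be the span of the cells of $\wk$ with
a given $R$.

Fix $R$. For $\sigma=[v_1,\ldots,v_k]$ and
$\tau=[v_1,\ldots,v_k,w_1,\ldots,w_l]$, let $e(\sigma,\tau)$ denote the
corresponding cell, with the radii ordered as $r_{w_1},\ldots,r_{w_l}$. Put
$e(\sigma,\tau)=0$ if $\sigma\not\subseteq\tau$. A transposition of two $v$'s
reverses both simplices and does not affect the cell. A transposition of two
$w$'s reverses $\tau$ and the cell. Hence, identifying $\sigma$ with its dual
cochain, we obtain a bilinear map $e:C^*(K_R)\times C_*(K)\to E_R$. Write
$\delta\sigma=\sum_w[w,v_1,\ldots,v_k]$ for the coboundary in $K_R$.

\begin{lemma}\label{wcells}
For all non-empty simplices $\sigma\in K_R$ and $\tau\in K$,
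\begin{equation}\label{bdry}
  \partial e(\sigma,\tau)=(-1)^{|\sigma|}
  \bigl(e(\sigma,\partial\tau)-e(\delta\sigma,\tau)\bigr).
\end{equation}
In particular, $C_*(\wk)=\bigoplus_{R\subseteq[m]}E_R$ as complexes.
\end{lemma}
\begin{proof}
If $\sigma\not\subseteq\tau$, all terms vanish. Otherwise write $\sigma$ and
$\tau$ as above and apply $(*)$. The face $r_{w_j}=1$ is obtained by deleting
$w_j$ from $\tau$, and it has sign $(-1)^{j-1}$. The same deletion has sign
$(-1)^{k+j-1}$ in $\partial\tau$, so these faces add up to
$(-1)^ke(\sigma,\partial\tau)$. The face $r_{w_j}=0$ occurs only for
$w_j\in R$, and contributes
$$
  (-1)^je\bigl([\sigma,w_j],\,
  [\sigma,w_j,w_1,\ldots,\widehat{w_j},\ldots,w_l]\bigr)
  =-(-1)^ke\bigl([w_j,\sigma],\tau\bigr).
$$
These terms add up to $-(-1)^ke(\delta\sigma,\tau)$.
\end{proof}

\begin{remark}
Count each cell of $\wk$ with weight $(-1)^{\dim}t^p$, where $2p$ is its
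second degree. By the table, the total weight is
$$
  \sum_{\varnothing\ne\sigma\subseteq\tau\in K}
  (t-1)^{|\tau|-|\sigma|}(1-t)^{m-|\tau|}.
$$
Up to the factor $(1-t)^{m-n}$, this is the part of the double
sum~\eqref{count} with $\sigma\ne\varnothing$. Summing over $\sigma$ first
gives $(1-t)^{m-n}\sum_ih_it^i+(\chi(K)-1)(1-t)^m$, which
is~\cite[Theorem~5.3]{BP1} with $t$ in place of $t^2$.
\end{remark}

\section{Homology of $\wk$ and bigraded duality}

\begin{theorem}\label{dualthm}
Let $K^{n-1}$ be a simplicial manifold with a fundamental cycle $[K]$ over
$\kk$. Then the maps
$$
  \Phi:C^*(K_R)\to E_R,\qquad \Phi(\sigma)=e(\sigma,[K]),
  \qquad R\subseteq[m],
$$
induce isomorphisms~\eqref{dual} for all integers $p$ and $q$.
\end{theorem}
\begin{proof}
Since $\partial[K]=0$, formula~\eqref{bdry} gives
$\partial\Phi(\sigma)=(-1)^{|\sigma|+1}\Phi(\delta\sigma)$. Absorb this sign
into $\delta$, which does not change the cohomology. Then $\Phi$ is a map of
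complexes.

Filter both complexes by the subcomplexes spanned by the basis elements with
$|\sigma|\ge k$. The $k$th successive quotient of $C^*(K_R)$ is
$\bigoplus\kk\sigma$ with zero differential, where $\sigma$ runs over the
simplices of $K_R$ with $k$ vertices. By~\eqref{bdry}, the $k$th quotient of
$E_R$ is $\bigoplus C(\sigma)$ over the same simplices, with differential
$(-1)^k\partial$. On these quotients $\Phi$ sends $\sigma$ to the image of
$[K]$ in $C(\sigma)$, so it is an isomorphism in homology by
Lemma~\ref{local}. The filtrations are finite. By the five lemma, $\Phi$
itself is an isomorphism in homology.

Summing over $R$ and using Lemmas~\ref{zcells} and~\ref{wcells}, we get
$H^*(\zk,T^m)\cong H_*(\wk)$. The cochain $\sigma$ has dimension
$|R|+|\sigma|$ and second degree $2|R|$. The chain $\Phi(\sigma)$ has
dimension $m+n-|R|-|\sigma|$ and second degree $2(m-|R|)$. Thus the two
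bidegrees add up to $(-(m-n),2m)$, as required.
\end{proof}

The duality can also be stated for the complement of an invariant
neighbourhood of $T^m$, as it is in~\cite{BP1}. For $z\in\zk$ put
$\mu(z)=\min_i|z_i|$, and let $W_K=\{\mu\le\frac12\}$ and
$\partial W_K=\{\mu=\frac12\}$.

\begin{corollary}
Under the same assumptions, $H_k(W_K)\cong H^{m+n-k}(W_K,\partial W_K)$ for
all $k$.
\end{corollary}
\begin{proof}
Keep the angles fixed and let $0\le s\le1$. The homotopy
$r_i\mapsto(r_i-s\mu)/(1-s\mu)$ retracts $W_K$ onto $\wk$; it is continuous
at $z_i=0$ because it does not increase radii. The homotopy
$r_i\mapsto r_i+s(1-r_i)$ retracts $\{\mu\ge\frac12\}$ onto $T^m$. Hence
$H_*(W_K)\cong H_*(\wk)$ and, by excision,
$H^*(W_K,\partial W_K)\cong H^*(\zk,T^m)$. Now apply
Theorem~\ref{dualthm}.
\end{proof}

\begin{remark}
Over a field of characteristic zero, which is the setting of~\cite{BP1}, the
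cap product with any $w\in H_{m+n}(W_K,\partial W_K)$ respects the bigrading
too. Indeed, the map $\psi$ that doubles all angles preserves the spaces
above and multiplies each cell of second degree $2p$ by $2^p$. The class $w$
has second degree $2m$ by Lemma~\ref{zcells}. If a cohomology class $a$ has
second degree $2p$, then
$$
  2^p\psi_*(a\frown w)=\psi_*(\psi^*a\frown w)=a\frown\psi_*w
  =2^m(a\frown w).
$$
So $a\frown w$ has second degree $2(m-p)$.
\end{remark}

\begin{example}
Let $K$ be two points, so that $m=2$ and $n=1$. Then $\zk=S^3$ and $\wk$ is
the Hopf link. The homology of $\wk$ is $\kk^2$ in each of the bidegrees
$(0,0)$ and $(-1,2)$. The cohomology of $(S^3,T^2)$ is $\kk^2$ in each of the
complementary bidegrees $(-1,4)$ and $(0,2)$.
\end{example}

\section{Concluding remarks}

The assumption that $|K|$ is a manifold was used only through
Lemma~\ref{local}. Hence Theorem~\ref{dsthm} holds for closed homology
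manifolds over any field, and Theorem~\ref{dualthm} holds for those that have
a fundamental cycle. The two proofs are parallel. The first groups the pairs
$\sigma\subseteq\tau$ by $\sigma$ and takes Euler numbers, while the second
filters them by $\sigma$ and takes homology. In this sense the topological
proof of~\cite{BP1} and the classical double count are the same argument.

One can also filter $E_R$ by $\tau$, as Zeeman does. The quotient belonging
to $\tau$ is the cochain complex of the simplex $\tau\cap R$, and this
identifies the homology of $E_R$, up to a shift, with
$H_*(K,K_{[m]\setminus R})$. Thus the summands of~\eqref{dual} are the
Lefschetz dualities between complementary full subcomplexes of $K$. Such
dualities have been applied to $\zk$ in~\cite{KSV}. Their relation to the
Dehn--Sommerville equations, through averaging over $R$, appears for spheres
in~\cite{CSS}; a related averaging for even-dimensional manifolds is found
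in~\cite{SW}.

\begin{thebibliography}{MMP}

\bibitem[BP1]{BP1}
V.~M. Buchstaber and T.~E. Panov, \emph{Moment-angle complexes and
combinatorics of simplicial manifolds}, arXiv:math/0005199.

\bibitem[BP2]{BP2}
V.~M. Buchstaber and T.~E. Panov, \emph{Torus actions, combinatorial topology
and homological algebra}, Russian Math. Surveys \textbf{55} (2000), 825--921;
arXiv:math/0010073.

\bibitem[BP3]{BP3}
V.~M. Buchstaber and T.~E. Panov, \emph{Toric Topology}, Math. Surveys
Monogr. \textbf{204}, Amer. Math. Soc., 2015; arXiv:1210.2368.

\bibitem[CM]{CM}
C.~Ceballos and H.~M\"uhle, \emph{Revisiting generalizations of the
Dehn--Sommerville relations}, S\'em. Lothar. Combin. \textbf{87} (2022),
Article B87a; arXiv:2108.13145.

\bibitem[CSS]{CSS}
G.~Codenotti, F.~Santos and J.~Spreer, \emph{Average Betti numbers of induced
subcomplexes in triangulations of manifolds}, arXiv:1808.04220.

\bibitem[Ha]{Ha}
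A.~Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, 2002.

\bibitem[Ho]{Ho}
M.~Hochster, \emph{Cohen--Macaulay rings, combinatorics, and simplicial
complexes}, in: Ring Theory II, Dekker, 1977, 171--223.

\bibitem[KSV]{KSV}
D.~Kishimoto, D.~Stanley and C.~G. Valenzuela Ruiz, \emph{Moment angle
complexes and duality for tight manifolds}, arXiv:2604.16739.

\bibitem[Kl]{Kl}
V.~Klee, \emph{A combinatorial analogue of Poincar\'e's duality theorem},
Canad. J. Math. \textbf{16} (1964), 517--531.

\bibitem[Kn]{Kn}
O.~Knill, \emph{Dehn--Sommerville from Gauss--Bonnet}, arXiv:1905.04831.

\bibitem[Mac]{Mac}
I.~G. Macdonald, \emph{Polynomials associated with finite cell-complexes},
J. London Math. Soc. (2) \textbf{4} (1971), 181--192.

\bibitem[MMP]{MMP}
H.~Maeda, M.~Masuda and T.~Panov, \emph{Torus graphs and simplicial posets},
Adv. Math. \textbf{212} (2007), 458--483; arXiv:math/0511582.

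\bibitem[McC]{McC}
C.~McCrory, \emph{Zeeman's filtration of homology}, Trans. Amer. Math. Soc.
\textbf{250} (1979), 147--166.

\bibitem[Mu]{Mu}
J.~R. Munkres, \emph{Elements of Algebraic Topology}, Addison-Wesley, 1984.

\bibitem[SW]{SW}
N.~Salepci and J.-Y. Welschinger, \emph{Asymptotic topology of random
subcomplexes in a finite simplicial complex}, arXiv:1706.02204.

\bibitem[SX]{SX}
C.~Sawaske and L.~Xue, \emph{Non-Eulerian Dehn--Sommerville relations},
arXiv:2003.00160.

\bibitem[Ze]{Ze}
E.~C. Zeeman, \emph{Dihomology III. A generalization of the Poincar\'e
duality for manifolds}, Proc. London Math. Soc. (3) \textbf{13} (1963),
155--183.

\end{thebibliography}

\end{document}
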